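\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}

\title{Random cuts and the absence of ferromagnetism\\ in typical 2D ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Ising model on $\Z^d$ with a nearest-neighbor coupling of arbitrary strength and an antiferromagnetic tail $|i-j|^{-s}$. The case $d=2$, $s=3$ describes a magnetic film with dipolar forces. Biskup, Chayes and Kivelson proved that the spontaneous magnetization vanishes at all temperatures when $d<s\le d+1$. We give a short proof that works in a finite box and treats all these exponents at once. The spins are flipped across a Poisson family of hyperplanes. Up to a small error, the mean energy gain is a positive semidefinite quadratic form, and Jensen's inequality turns this into a bound on the free energy. The bound also gives a rate, uniform in the temperature, at which the magnetization vanishes with the field.
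\end{abstract}

\section{Introduction}
\label{sec1}

A weak force of long range can undo the order created by a strong force of short range. A familiar example is a thin magnetic film whose spins point perpendicular to its plane. The exchange interaction aligns neighboring spins, while the dipolar interaction, which falls off as $1/r^3$, favors antialignment. What one observes in such films is typically a pattern of stripes or bubbles~\cite{SA}.

The standard lattice model of this competition has spins $\sigma_i\in\{+1,-1\}$ at the sites of $\Z^d$, $d\ge1$, and the formal Hamiltonian
\begin{equation}
\label{Ham}
H=-J\sum_{\langle i,j\rangle}\sigma_i\sigma_j+\frac12\sum_{i\ne j}\frac{\sigma_i\sigma_j}{|i-j|^s}.
\end{equation}
The first sum is over nearest-neighbor pairs, $|\cdot|$ is the Euclidean norm, and $s>d$. The question is whether a large enough $J$ can produce a spontaneous magnetization.

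The instability of magnetized states under such long-range terms was pointed out by van Enter~\cite{vE81,vE82}. Spivak and Kivelson~\cite{SK} argued heuristically that phases of different magnetization cannot coexist when $d<s\le d+1$. For these exponents, Giuliani, Lebowitz and Lieb~\cite{GLL} showed that the ground state is never ferromagnetic, and Biskup, Chayes and Kivelson~\cite{BCK} proved that the spontaneous magnetization is zero at every temperature. Biskup and Crawford~\cite{BC} later adapted the method of~\cite{BCK} to continuous spins, where the range extends to $s\le d+2$.

The proof in~\cite{BCK} has four stages. It constructs a translation-invariant Gibbs state whose block averages concentrate at the spontaneous magnetization. It computes the asymptotics of the interaction between a cube and its complement, with a separate calculation for $s=d+1$. It transfers these asymptotics to the random spins by a coarse-graining involving three length scales. Finally, it flips the cube and obtains a contradiction.

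In this note we keep the idea of flipping spins, but choose the flipped set so that the first three stages become unnecessary. We cut space by a Poisson family of hyperplanes of small density $\epsilon$ and flip the spins on one side of each. On average, this multiplies the coupling at distance $r$ by $\e^{-\epsilon r}$. The long-range energy gained is thus the quadratic form with kernel $(1-\e^{-\epsilon r})r^{-s}$. After a correction of order $\epsilon$, this kernel is positive semidefinite. Completing a square then bounds the gain from below in terms of the total magnetization, for \emph{every} spin configuration. No Gibbs states or correlation estimates are needed, and the threshold $s=d+1$ enters only through the divergence of $\sum_x(1+|x|)^{1-s}$.

The individual tools are classical. Random colorings by Poisson lines, with exponential covariance, go back to Switzer~\cite{Switzer}; see also~\cite{SSP}. The positive definiteness of mixtures of $\e^{-t|x|}$ is due to Schoenberg~\cite{Schoenberg}. Averaging the energy over several deformations is familiar from proofs of the Mermin--Wagner theorem~\cite{Pfister} and appears in~\cite{vE82,BC}. Integral geometry has been applied to the minimizers of related continuum functionals by Daneri and Runa~\cite{DR}. To our knowledge, the present combination of these tools is new, as is the resulting free-energy bound.

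Section~\ref{sec2} gives the definitions and states the results. Section~\ref{sec3} constructs the random flip and estimates its effect on the energy. The theorems are deduced in Sect.~\ref{sec4}, and Sect.~\ref{sec5} lists some questions that remain.

\section{Statement of main results}
\label{sec2}

Throughout, $d\ge1$, $s>d$, $J\in\R$ and $\beta\in(0,\infty)$. Put $V_{i,i}=0$ and
\begin{equation}
V_{i,j}=|i-j|^{-s}-J\,1_{\{|i-j|=1\}},\qquad i\ne j.
\end{equation}
For a configuration $\sigma$ in the box $\Lambda_L=[-L,L]^d\cap\Z^d$, $L\ge1$, define
\begin{equation}
H_L(\sigma)=\frac12\sum_{i,j\in\Lambda_L}V_{i,j}\sigma_i\sigma_j,
\qquad
M_L(\sigma)=\sum_{i\in\Lambda_L}\sigma_i.
\end{equation}
The partition function and the free energy in an external field $h$ are
\begin{equation}
Z_L(h)=\sum_\sigma\e^{-\beta[H_L(\sigma)-hM_L(\sigma)]},
\qquad
f(\beta,h)=-\lim_{L\to\infty}\frac{\log Z_L(h)}{\beta|\Lambda_L|}.
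\end{equation}
The limit exists because the pair interaction is translation invariant and absolutely summable~\cite[Chapter~II]{Simon}. This standard fact, which is needed to state the theorem, is the only result from statistical mechanics that we quote.

Boundary terms play no role. Indeed, for each fixed $x$, the fraction of sites $i\in\Lambda_L$ with $i+x\notin\Lambda_L$ tends to zero, so dominated convergence gives
\begin{equation}
\label{bdry}
\sum_{i\in\Lambda_L}\,\sum_{j\notin\Lambda_L}|g(j-i)|=o(|\Lambda_L|)
\qquad\text{for every }g\in\ell^1(\Z^d).
\end{equation}
In particular, any boundary condition outside $\Lambda_L$ leads to the same $f$, which is therefore the free energy considered in~\cite{BCK}.

Since $\log Z_L(h)$ is even and convex in $h$, the free energy is even and concave. The magnetization and the \emph{spontaneous magnetization} are defined through its right derivative:
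\begin{equation}
m(\beta,h)=-\frac{\partial f}{\partial h^+}(\beta,h),
\qquad m_\star=m(\beta,0)\ge0.
\end{equation}
Our aim is to prove the following result, which is Theorem~2.1 of~\cite{BCK}.

\begin{theorem}
\label{main}
If $d<s\le d+1$, then $m_\star=0$ for every $J\in\R$ and every $\beta\in(0,\infty)$.
\end{theorem}

We will derive it from an explicit inequality. For $\epsilon>0$, set
\begin{equation}
\label{W}
W_\epsilon(r)=\frac{1-\e^{-\epsilon r}}{\epsilon r}\,(1+r)^{1-s}\quad(r>0),
\qquad W_\epsilon(0)=1,
\end{equation}
and let
\begin{equation}
\label{SA}
S_\epsilon=\sum_{x\in\Z^d}W_\epsilon(|x|),
\qquad
A=1+2d|J|+(s-1)\sum_{x\ne0}|x|^{-s}.
\end{equation}
Both quantities are finite, because $s>d$ and $0<W_\epsilon(r)\le\epsilon^{-1}r^{-s}$. Neither depends on $\beta$.

\begin{theorem}
\label{bound}
Let $s>d$. For all $\beta\in(0,\infty)$, $h\ge0$ and $\epsilon>0$,
\begin{equation}
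\label{f-bound}
f(\beta,0)-f(\beta,h)\le\frac{A\epsilon}2+\frac{h^2}{2\epsilon S_\epsilon}.
\end{equation}
\end{theorem}

Optimizing over $\epsilon$ gives a quantitative form of Theorem~\ref{main}.

\begin{corollary}
\label{rate}
Let $d<s\le d+1$. There is $C=C(d,s,J)<\infty$ such that, for all $\beta\in(0,\infty)$ and $0<h\le1/3$,
\begin{equation}
m(\beta,h)\le
\begin{cases}
C\,h^{\frac{d+1-s}{s+1-d}},&\text{if }s<d+1,\\[4pt]
C\,[\log(1/h)]^{-1/2},&\text{if }s=d+1.
\end{cases}
\end{equation}
\end{corollary}

\section{Estimates on the energy of random flips}
\label{sec3}

For $\tau\in\{+1,-1\}^{\Lambda_L}$, write $\tau\sigma$ for the configuration $(\tau_i\sigma_i)_{i\in\Lambda_L}$. The symbol $\E$ denotes an average over the random flip, with $\sigma$ held fixed. Abbreviate $W_{i,j}=W_\epsilon(|i-j|)$ and
\begin{equation}
b_L=\sum_{i\in\Lambda_L}\,\sum_{j\notin\Lambda_L}W_{i,j}.
\end{equation}
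For fixed $\epsilon$ we have $b_L=o(|\Lambda_L|)$ by \eqref{bdry}. The estimate we need says that one random flip, chosen independently of the spins, lowers the mean energy of all magnetized configurations.

\begin{proposition}
\label{gain}
For each $L\ge1$ and $\epsilon>0$ there is a random $\tau\in\{+1,-1\}^{\Lambda_L}$ such that, for all $\sigma$ and all $m\ge0$,
\begin{equation}
\label{gain-eq}
H_L(\sigma)-\E H_L(\tau\sigma)\ge
\epsilon mS_\epsilon M_L(\sigma)-\frac\epsilon2\bigl(A+m^2S_\epsilon\bigr)|\Lambda_L|-\epsilon m\,b_L.
\end{equation}
\end{proposition}

We begin with the construction of $\tau$.

\begin{lemma}
\label{cuts}
For each $t\ge0$ there is a random $\tau\in\{+1,-1\}^{\Lambda_L}$ with $\E\,\tau_i\tau_j=\e^{-t|i-j|}$ for all $i,j\in\Lambda_L$.
\end{lemma}

\begin{proof}
Let $R=L\sqrt d$, so that $|i|\le R$ on $\Lambda_L$. Choose $u$ uniformly on the unit sphere of $\R^d$ and, independently, $a$ uniformly in $[-R,R]$. Put $\eta_i=+1$ if $u\cdot i\ge a$ and $\eta_i=-1$ otherwise. Given $u$, the event $\eta_i\ne\eta_j$ has probability $|u\cdot(i-j)|/(2R)$. By rotation invariance, $\E|u\cdot x|=c|x|$ with $c=\E|u_1|>0$. Hence
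\[
\E\,\eta_i\eta_j=1-c|i-j|/R.
\]
Let $\tau$ be the sitewise product of $N$ independent copies of $\eta$, where $N$ is an independent Poisson variable with mean $tR/c$. Then
\[
\E\,\tau_i\tau_j=\E\bigl[(1-c|i-j|/R)^N\bigr]=\e^{-t|i-j|}.\qedhere
\]
\end{proof}

The same construction supplies the positivity of $W$.

\begin{lemma}
\label{psd}
The matrix $(W_{i,j})_{i,j\in\Lambda_L}$ is positive semidefinite.
\end{lemma}

\begin{proof}
Since $s>1$, the two factors in \eqref{W} can be written as
\[
\frac{1-\e^{-\epsilon r}}{\epsilon r}=\int_0^1\e^{-\epsilon vr}\,\dd v,
\qquad
(1+r)^{1-s}=\frac1{\Gamma(s-1)}\int_0^\infty t^{s-2}\e^{-t}\,\e^{-tr}\,\dd t,
\]
and both integrals equal $1$ at $r=0$. Thus $(W_{i,j})$ is an average of the matrices $(\e^{-(t+\epsilon v)|i-j|})$. Each of these is positive semidefinite, being a matrix of second moments by Lemma~\ref{cuts}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gain}]
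All sums over $i$ and $j$ below run over $\Lambda_L$. Take $\tau$ from Lemma~\ref{cuts} with $t=\epsilon$. Then
\begin{equation}
\label{exact}
H_L(\sigma)-\E H_L(\tau\sigma)=\frac12\sum_{i,j}\bigl(1-\e^{-\epsilon|i-j|}\bigr)V_{i,j}\,\sigma_i\sigma_j.
\end{equation}
We compare the kernel on the right with $\epsilon W_{i,j}$. For $r>0$, the bound $1-\e^{-\epsilon r}\le\epsilon r$ and the mean value theorem give
\[
0\le(1-\e^{-\epsilon r})r^{-s}-\epsilon W_\epsilon(r)
=\frac{1-\e^{-\epsilon r}}r\bigl[r^{1-s}-(1+r)^{1-s}\bigr]
\le\epsilon(s-1)r^{-s}.
\]
In each row, the diagonal entry contributes a further $\epsilon$ to the difference of the two kernels, and the terms containing $J$ contribute at most $2d|J|\epsilon$. The absolute row sums of the difference are therefore at most $\epsilon A$, and so
\begin{equation}
\label{compare}
H_L(\sigma)-\E H_L(\tau\sigma)\ge\frac\epsilon2\sum_{i,j}W_{i,j}\sigma_i\sigma_j-\frac\epsilon2A|\Lambda_L|.
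\end{equation}
By Lemma~\ref{psd}, $\sum_{i,j}W_{i,j}(\sigma_i-m)(\sigma_j-m)\ge0$. Expanding this, and using that $W_{i,j}\ge0$ has row sums $S_\epsilon$ over the whole lattice, we get
\begin{equation}
\label{square}
\begin{aligned}
\sum_{i,j}W_{i,j}\sigma_i\sigma_j
&\ge2m\sum_{i,j}W_{i,j}\sigma_i-m^2\sum_{i,j}W_{i,j}\\
&\ge2m\bigl(S_\epsilon M_L(\sigma)-b_L\bigr)-m^2S_\epsilon|\Lambda_L|.
\end{aligned}
\end{equation}
Inserting \eqref{square} into \eqref{compare} gives \eqref{gain-eq}.
\end{proof}

\section{Proofs of main results}
\label{sec4}

It remains to sum Proposition~\ref{gain} over the configurations.

\begin{proof}[Proof of Theorem~\ref{bound}]
Denote the right-hand side of \eqref{f-bound} by $\Delta$. With $m=h/(\epsilon S_\epsilon)$, inequality \eqref{gain-eq} reads
\[
H_L(\sigma)-hM_L(\sigma)\ge\E H_L(\tau\sigma)-\Delta|\Lambda_L|-\epsilon m\,b_L.
\]
For each fixed $\tau$, the map $\sigma\mapsto\tau\sigma$ permutes the configurations. Jensen's inequality therefore gives
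\[
\sum_\sigma\e^{-\beta\,\E H_L(\tau\sigma)}\le\E\sum_\sigma\e^{-\beta H_L(\tau\sigma)}=Z_L(0).
\]
Together, the last two displays yield
\[
Z_L(h)\le\e^{\beta(\Delta|\Lambda_L|+\epsilon m\,b_L)}\,Z_L(0).
\]
Take logarithms, divide by $\beta|\Lambda_L|$ and let $L\to\infty$. Since $b_L=o(|\Lambda_L|)$, we obtain \eqref{f-bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By concavity, $m_\star h\le f(\beta,0)-f(\beta,h)$ for all $h\ge0$. Choosing $h=\epsilon S_\epsilon m_\star$ in \eqref{f-bound} gives $m_\star^2S_\epsilon\le A$. As $\epsilon\downarrow0$, $W_\epsilon(r)$ increases to $(1+r)^{1-s}$, and so
\begin{equation}
\label{final}
m_\star^2\sum_{x\in\Z^d}(1+|x|)^{1-s}\le A.
\end{equation}
The series diverges for $s\le d+1$, which forces $m_\star=0$.
\end{proof}

This completes the proof of the main theorem. The series in \eqref{final} converges exactly when $s>d+1$. For such $s$ and $d\ge2$, it is shown in~\cite{BCK} that $m_\star>0$ once $J$ and $\beta$ are large.

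\begin{proof}[Proof of Corollary~\ref{rate}]
By concavity and evenness, $f(\beta,2h)\le f(\beta,h)-h\,m(\beta,h)$ and $f(\beta,h)\le f(\beta,0)$. Theorem~\ref{bound} at field $2h$ thus gives
\begin{equation}
\label{mh}
m(\beta,h)\le\frac{A\epsilon}{2h}+\frac{2h}{\epsilon S_\epsilon}.
\end{equation}
For $\epsilon\in(0,1)$ and $r\le1/\epsilon$ we have $W_\epsilon(r)\ge\frac12(1+r)^{1-s}$. Summing over $|x|\le1/\epsilon$, we find $c=c(d,s)>0$ such that $S_\epsilon\ge c\,\epsilon^{s-d-1}$ if $s<d+1$, and $S_\epsilon\ge c\log(1/\epsilon)$ if $s=d+1$. In the first case take $\epsilon=h^{2/(s+1-d)}$. In the second take $\epsilon=h[\log(1/h)]^{-1/2}$, which is at most $h$. In both cases the right-hand side of \eqref{mh} is at most $(A/2+2/c)\,\epsilon/h$, which is the claimed bound.
\end{proof}

\begin{remark}
The argument also recovers the conclusion $m_\star=0$ of~\cite{BC} for the $O(n)$ version of \eqref{Ham}, with $n\ge2$ and $d<s\le d+2$. For $s\le d+1$, one only replaces products of spins by dot products and $m$ by a vector along the field.

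For $d+1<s\le d+2$, choose a coordinate plane of $\R^n$ uniformly, and an independent centered Gaussian vector $k\in\R^d$ with covariance $2\epsilon\,\mathrm{Id}$. Instead of flipping $\sigma_i$, rotate it in that plane by the angle $k\cdot i$. This preserves the a priori measure and, on average, multiplies $\sigma_i\cdot\sigma_j$ by $1-\frac2n(1-\e^{-\epsilon|i-j|^2})$. Replace $(r,s)$ by $(r^2,s/2)$ on the right of \eqref{W}, and the factor $s-1$ in $A$ by $s/2-1$. As $s>2$, the new $W_\epsilon$ is a mixture of Gaussians and hence positive semidefinite. Proposition~\ref{gain} then holds with its right-hand side multiplied by $2/n$. The choice $h=\frac2n\epsilon S_\epsilon m_\star$ leads to $m_\star^2\sum_x(1+|x|^2)^{1-s/2}\le A$, and this series diverges for $s\le d+2$.
\end{remark}

\section{Open problems}
\label{sec5}

We close with two questions suggested by the proof. The first concerns Corollary~\ref{rate}. If the low-temperature states consist of stripes of finite width, one expects the response to a very weak field to be at most linear. Inequality \eqref{f-bound} cannot show this, because of the term $A\epsilon/2$.

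\begin{problem}
Let $d<s\le d+1$. Decide whether $m(\beta,h)=O(h)$ as $h\downarrow0$, for every $J$ and $\beta$.
\end{problem}

The second concerns the form of the tail. Adding a translation-invariant pair interaction $U$ with $\sum_x|x|\,|U_{0,x}|<\infty$ is harmless, since in \eqref{compare} it only increases $A$ by this sum. Beyond such perturbations, Lemma~\ref{psd} relies on the power law being a mixture of exponentials. In this respect the coarse-graining method is more flexible: in~\cite{BC} the couplings need only be comparable to a power. The next question is the Ising analogue of one raised there.

\begin{problem}
Characterize the summable couplings $K_{i,j}=K_{0,j-i}\ge0$ that give $m_\star=0$ for all $J$ and $\beta$ when used in place of $|i-j|^{-s}$. In particular, under what regularity assumptions is $\sum_x|x|K_{0,x}=\infty$ sufficient?
\end{problem}

Finally, our argument compares the system with its flipped copies at zero field. It does not address the differentiability of $f$ at $h\ne0$ or the existence of striped states at positive temperature, both of which were posed as problems in~\cite{BCK}.

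\begin{thebibliography}{99}

\bibitem{BCK}
M.~Biskup, L.~Chayes and S.A.~Kivelson, \emph{On the absence of ferromagnetism in typical 2D ferromagnets}, Commun. Math. Phys. \textbf{274} (2007), 217--231.

\bibitem{BC}
M.~Biskup and N.~Crawford, \emph{Absence of magnetism in continuous-spin systems with long-range antialigning forces}, J. Stat. Phys. \textbf{144} (2011), 731--748.

\bibitem{DR}
S.~Daneri and E.~Runa, \emph{A rigorous approach to pattern formation for isotropic isoperimetric problems with competing nonlocal interactions}, arXiv:2406.13773.

\bibitem{vE81}
A.C.D.~van Enter, \emph{A note on the stability of phase diagrams in lattice systems}, Commun. Math. Phys. \textbf{79} (1981), 25--32.

\bibitem{vE82}
A.C.D.~van Enter, \emph{Instability of phase diagrams for a class of ``irrelevant'' perturbations}, Phys. Rev. B \textbf{26} (1982), 1336--1339.

\bibitem{GLL}
A.~Giuliani, J.L.~Lebowitz and E.H.~Lieb, \emph{Ising models with long-range antiferromagnetic and short-range ferromagnetic interactions}, Phys. Rev. B \textbf{74} (2006), 064420.

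\bibitem{Pfister}
C.-E.~Pfister, \emph{On the symmetry of the Gibbs states in two dimensional lattice systems}, Commun. Math. Phys. \textbf{79} (1981), 181--188.

\bibitem{Schoenberg}
I.J.~Schoenberg, \emph{Metric spaces and completely monotone functions}, Ann. of Math. \textbf{39} (1938), 811--841.

\bibitem{SSP}
D.~Schwab, M.~Schlather and J.~Potthoff, \emph{A general class of mosaic random fields}, arXiv:1709.01441.

\bibitem{SA}
M.~Seul and D.~Andelman, \emph{Domain shapes and patterns: the phenomenology of modulated phases}, Science \textbf{267} (1995), 476--483.

\bibitem{Simon}
B.~Simon, \emph{The Statistical Mechanics of Lattice Gases}, Vol.~I, Princeton University Press, Princeton, 1993.

\bibitem{SK}
B.~Spivak and S.A.~Kivelson, \emph{Phases intermediate between a two-dimensional electron liquid and Wigner crystal}, Phys. Rev. B \textbf{70} (2004), 155114.

\bibitem{Switzer}
P.~Switzer, \emph{A random set process in the plane with a Markovian property}, Ann. Math. Statist. \textbf{36} (1965), 1859--1863.

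\end{thebibliography}

\end{document}
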